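\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\cI}{\mathcal I}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\vote}{{\sf vote}}
\newcommand{\weakvote}{{\sf vote}^{\bullet}}
\newcommand{\win}{{\sf win}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof for Maximum Popular Matchings\\ with Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cs\'aji, Kir\'aly and Yokoi proved that a maximum popular matching under two-sided preferences and arbitrary matroid constraints can be found in polynomial time. The solution they compute is even super popular and largest among the weakly defendable ones. We give a short proof of this theorem in its full form. The algorithm finds a kernel after duplicating every element, and our analysis counts the dominated copies of each element. This count and a one-paragraph induction replace the alternating paths, the circuit eliminations, Hall's theorem and the weighted matching duality of the original argument.
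\end{abstract}

\section{Introduction}

A matching in a two-sided market is \emph{popular} if no other matching beats it in a vote among the agents. Stable matchings are popular by a theorem of G\"ardenfors \cite{Gar}, but a popular matching may be larger than a stable one. Huang and Kavitha \cite{HK} showed how to find a largest popular matching efficiently, and Kavitha \cite{Kav} did so with a two-level version of the Gale--Shapley algorithm. Her method was carried over to agents with capacities by Brandl and Kavitha \cite{BK} and by Nasre and Rawat \cite{NR}.

Kamiyama \cite{Kam} allowed each agent to have a matroid constraint. Building on the matroid kernels of Fleiner \cite{Fl1,Fl2}, he gave an algorithm whose output is a maximum popular matching when the matroids are weakly base orderable. Cs\'aji, Kir\'aly and Yokoi \cite{CKY} removed this assumption: \emph{for arbitrary matroids, a maximum popular matching can be found in polynomial time}. They also showed that the output satisfies the strongest of four notions of popularity, while no larger matching satisfies even the weakest.

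Their proof has two main parts. The first bounds the result of a vote by decomposing it into alternating paths and cycles, which are scored by means of five local cases. The second is an exchange inequality for ordered matroids, obtained from weighted matching duality, Hall's theorem, repeated circuit elimination and an extremal choice of circuits.

In this paper, we simplify both parts. The algorithm works with two copies of every element, and we label an element by the number of its copies that the kernel dominates. Summing these labels bounds the vote directly, with no paths or cycles. The same labels serve as the function $d$ in the following statement, so duality is not needed either. We write $[u\succ v]$ for the number that is $1$ if $u\succ v$ and $0$ otherwise. For bases $A$ and $B$ of a matroid $(S,\cI)$, the two \emph{exchange graphs} have vertex classes $A\setminus B$ and $B\setminus A$ and edge sets
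\[
E_A=\{\,uv: A-u+v\in\cI\,\},\qquad E_B=\{\,uv: B+u-v\in\cI\,\}\qquad (u\in A\setminus B,\ v\in B\setminus A).
\]

\begin{theorem}\label{thm:good}
Let $A$ and $B$ be bases of a matroid on $S$, let $\succ$ be a linear order on $S$, and let $d\colon S\to\Zset$. Call a pair $uv$ with $u\in A\setminus B$ and $v\in B\setminus A$ \emph{good} if $d(v)\le d(u)+[u\succ v]$. If all pairs in $E_A$ are good, then $E_B$ contains a perfect matching of good pairs.
\end{theorem}

This statement is not new. For disjoint bases it is, in other notation, the central lemma of \cite[Section~4]{CKY}. The case where $d$ is $0$ on $A$ and $1$ on $B$ is an earlier theorem of the same authors \cite{SOSA}. The shortest previous proof of that case known to us is in \cite[Section~2]{PO}, and it combines Hall's theorem, circuit elimination and an alternating cycle. Our proof is the familiar induction that derives Brualdi's bijective exchange property from symmetric exchange \cite{Bru}, with a single change: we always exchange a worst element.

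Some other ideas are borrowed as well. Brandl and Kavitha \cite{BK} already replaced alternating paths by a linear programming argument in the case of $b$-matchings, and our labels play the role of a dual solution. The routine passage from independent sets to bases (Lemma~\ref{lem:bases}) follows \cite{CKY}. We prove all that we need from these papers. Apart from elementary matroid theory, the main theorem relies only on Fleiner's kernel algorithm, as it does in \cite{CKY}. The hardness results of \cite{CKY} for lexicographic voting concern a different model and are not treated here.

Section~\ref{sec:kernel} recalls the facts on matroids and kernels that we use, and Section~\ref{sec:pop} defines the notions of popularity. In Section~\ref{sec:good}, we prove Theorem~\ref{thm:good} and recover the exchange inequality of \cite{CKY} from it. Section~\ref{sec:alg} contains the algorithm and the main result, Theorem~\ref{thm:main}.

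\section{Base exchanges and matroid kernels}\label{sec:kernel}

We follow the terminology of \cite[Chapter~39]{Sch}, and matroids are given by independence oracles. If $A$ is a base and $v\notin A$, then $A+v$ contains exactly one circuit, denoted by $C(A,v)$. For $u\in A$, the set $A-u+v$ is a base if and only if $u\in C(A,v)$.

\begin{proposition}[Symmetric exchange {\cite{Bru}, \cite[Theorem~39.12]{Sch}}]\label{prop:sym}
If $A$ and $B$ are bases and $a\in A\setminus B$, then there is $b\in B\setminus A$ such that $A-a+b$ and $B+a-b$ are both bases. \qed
\end{proposition}

A matroid together with a linear order on its ground set is an \emph{ordered matroid} $M=(S,\cI,\succ)$; we read $u\succ v$ as ``$u$ is better than $v$''. A set $K\in\cI$ \emph{dominates} an element $v$ in $M$ if $v\notin K$, the set $K+v$ is dependent, and every $u\in K$ with $K-u+v\in\cI$ satisfies $u\succ v$. Given ordered matroids $M_1$ and $M_2$ on one ground set, an \emph{$(M_1,M_2)$-kernel} is a common independent set that dominates each element outside it in at least one of the two.

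\begin{proposition}[Fleiner \cite{Fl1,Fl2}]\label{prop:kernel}
Any two ordered matroids on the same ground set have a kernel, and one can be found in polynomial time. \qed
\end{proposition}

\section{Voting and popularity}\label{sec:pop}

The definitions in this section are those of \cite{CKY}.

\subsection{Pairings and votes}

Let $M=(S,\cI,\succ)$ be an ordered matroid that is given as a direct sum of matroids on sets $S_1,\dots,S_k$, one for each agent on one side of the market. For $I,J\in\cI$, a \emph{pairing} is a set $N$ of disjoint unordered pairs $uv$ with $u\in I\setminus J$ and $v\in J\setminus I$. It is \emph{weakly feasible for $(I,J)$} if it satisfies (1) and (2) below, and \emph{feasible for $(I,J)$} if it satisfies all five conditions.
\begin{itemize}
\item[(1)] If $uv\in N$, then $I-u+v\in\cI$.
\item[(2)] If $v\in J\setminus I$ is not covered by $N$, then $I+v\in\cI$.
\item[(3)] If $u\in I\setminus J$ is not covered by $N$, then $J+u\in\cI$.
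\item[(4)] Each pair of $N$ lies inside some $S_j$.
\item[(5)] Each $S_j$ contains exactly $\min\{|S_j\cap(I\setminus J)|,\,|S_j\cap(J\setminus I)|\}$ pairs of $N$.
\end{itemize}
Let $\win(N)=\sum_{uv\in N}[u\succ v]$ be the number of pairs won by $I$. The vote for $I$ against $J$ is the number of pairs won, minus the number lost, plus the difference in size:
\[
\vote(I,J,N)=2\,\win(N)-|N|+|I|-|J|.
\]
Interchanging $I$ and $J$ turns wins into losses, so $\vote(J,I,N)=-\vote(I,J,N)$. We denote by $\vote(I,J)$ the minimum of $\vote(I,J,N)$ over the feasible pairings for $(I,J)$, and by $\weakvote(I,J)$ the minimum over the weakly feasible ones. Thus $\weakvote(I,J)\le\vote(I,J)$.

Feasible pairings can be obtained from exchange graphs as follows.

\begin{lemma}\label{lem:bases}
For any $I,J\in\cI$, there is a matroid on $S$ with bases $A$ and $B$ such that
\begin{itemize}
\item[\rm(i)] every $uv\in E_A$ satisfies $u\in I\setminus J$, $v\in J\setminus I$ and $I-u+v\in\cI$;
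\item[\rm(ii)] perfect matchings in $E_A$ are feasible for $(I,J)$, and those in $E_B$ are feasible for $(J,I)$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $j$, augment the smaller of $I\cap S_j$ and $J\cap S_j$ by elements of the other, keeping it independent, until both have the same size $r_j$. This yields sets $A\supseteq I$ and $B\supseteq J$, which are bases of the matroid obtained by truncating the $j$th summand to rank $r_j$ for each $j$. All added elements lie in $A\cap B$, so $A\setminus B\subseteq I\setminus J$ and $B\setminus A\subseteq J\setminus I$. As $I-u+v\subseteq A-u+v$, we have (i).

Let $N$ be a perfect matching in $E_A$; the case of $E_B$ is symmetric. Condition (1) holds by (i). An uncovered element $e\in I\cup J$ lies in $A\cap B$, so $I+e\subseteq A$ and $J+e\subseteq B$, giving (2) and (3). Condition (4) holds because $A$ already has $r_j$ elements in each $S_j$. Finally, $B\cap S_j=J\cap S_j$ or $A\cap S_j=I\cap S_j$, so $N$ covers all of $S_j\cap(I\setminus J)$ or all of $S_j\cap(J\setminus I)$. With (4), this gives (5).
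\end{proof}

In particular, feasible pairings exist, by Theorem~\ref{thm:good} with $d=0$.

\subsection{Four notions of popularity}

An instance consists of two ordered matroids $M_i=(S,\cI_i,\succ_i)$, $i\in\{1,2\}$, each given as a direct sum. Its matchings are the common independent sets. A subscript $i$ on $\win$, $\vote$ or $\weakvote$ refers to $M_i$. A set $I\in\cI_1\cap\cI_2$ has one of the following properties if the corresponding inequality holds for all $J\in\cI_1\cap\cI_2$:
\begin{align*}
&\text{\emph{super popular}:} & \weakvote_1(I,J)+\weakvote_2(I,J)&\ge0,\\
&\text{\emph{popular}:} & \vote_1(I,J)+\vote_2(I,J)&\ge0,\\
&\text{\emph{defendable}:} & \vote_1(J,I)+\vote_2(J,I)&\le0,\\
&\text{\emph{weakly defendable}:} & \weakvote_1(J,I)+\weakvote_2(J,I)&\le0.
\end{align*}
Since $\weakvote_i\le\vote_i$, super popular sets are popular, and defendable sets are weakly defendable.

\section{Proof of Theorem~\ref{thm:good}}\label{sec:good}

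We use induction on $|A\setminus B|$, the case $A=B$ being trivial. Among the elements of $A\setminus B$ with the smallest value of $d$, let $a$ be the worst. As $d$ is integral, this choice ensures that
\begin{equation}\label{eq:worst}\tag{$*$}
d(a)+[a\succ v]\le d(u)+[u\succ v]\qquad\text{for all $u\in A\setminus B$ and $v\in B\setminus A$.}
\end{equation}
By Proposition~\ref{prop:sym}, there is a pair $ab\in E_A\cap E_B$, and it is good by assumption. Consider the bases $A'=A-a+b$ and $B$. We claim that every $uv\in E_{A'}$ is good. If $a\in C(A,v)$, then $av\in E_A$ is good, and hence so is $uv$ by \eqref{eq:worst}. Otherwise $C(A,v)\subseteq A'+v$, so $C(A,v)=C(A',v)\ni u$, and $uv$ is good because it belongs to $E_A$. By induction, there is a perfect matching between $(A\setminus B)-a$ and $(B\setminus A)-b$ consisting of good pairs $uv$ with $B+u-v\in\cI$. Adding $ab$ to it completes the proof. \qed

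\medskip
The next corollary is not used in the proof of the main theorem. It recovers both forms of the exchange inequality of \cite{CKY}, of which (i) is Theorem~1 there, and so gives the remaining implication between the four notions. The use of duality in its proof is taken from \cite{CKY}. We write $d(X)=\sum_{e\in X}d(e)$.

\begin{corollary}[\cite{CKY}]\label{cor:exchange}
The following hold in every ordered matroid.
\begin{itemize}
\item[\rm(i)] For any bases $A$ and $B$, there are perfect matchings $N\subseteq E_A$ and $N'\subseteq E_B$ such that $A$ wins at least as many pairs in $N'$ as in $N$.
\item[\rm(ii)] For any independent sets $I$ and $J$, we have $\vote(I,J)+\vote(J,I)\le0$.
\end{itemize}
Consequently, every popular common independent set is defendable.
\end{corollary}
\begin{proof}
Let $N$ be a perfect matching in $E_A$ of minimum cost, where $uv$ costs $[u\succ v]$. By Egerv\'ary's duality theorem \cite[Chapter~17]{Sch}, there is an integer function $d$ with $d(v)-d(u)\le[u\succ v]$ for all $uv\in E_A$ and $d(B\setminus A)-d(A\setminus B)=\win(N)$. Theorem~\ref{thm:good} gives a perfect matching $N'\subseteq E_B$ whose pairs satisfy the same inequality. Summing over $N'$ yields $\win(N)\le\win(N')$, which is (i). Applying (i) to the bases of Lemma~\ref{lem:bases}, we get
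\[
\vote(I,J)+\vote(J,I)\le\vote(I,J,N)-\vote(I,J,N')\le0.
\]
The last assertion follows by adding (ii) for $M_1$ and $M_2$.
\end{proof}

\section{Algorithm}\label{sec:alg}

We analyze Kamiyama's algorithm \cite{Kam} as formulated in \cite{CKY}. Let $M_i^*$ arise from $M_i$ by replacing every $e\in S$ with two parallel copies $x(e)$ and $y(e)$. That is, a set of copies is independent in $M^*_i$ if its members come from distinct elements and these elements form a set in $\cI_i$. The order $\succ_i^*$ of $M_i^*$ compares two copies of the same type according to $\succ_i$. Between types, $\succ_1^*$ puts all $x$-copies above all $y$-copies, and $\succ_2^*$ puts all $y$-copies above all $x$-copies. The algorithm has two steps.
\begin{enumerate}
\item Compute an $(M_1^*,M_2^*)$-kernel $K$.
\item Return the set $I\in\cI_1\cap\cI_2$ of elements that have a copy in $K$.
\end{enumerate}

\begin{lemma}\label{lem:margin}
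Let $I$ be the output, let $J\in\cI_1\cap\cI_2$, and put $\delta=2\max\{0,|J|-|I|\}$. Then
\[
\weakvote_1(I,J)+\weakvote_2(I,J)\ge\delta\qquad\text{and}\qquad\vote_1(J,I)+\vote_2(J,I)\le-\delta.
\]
\end{lemma}

We first deduce the main theorem from the lemma.

\begin{theorem}[Cs\'aji, Kir\'aly and Yokoi \cite{CKY}]\label{thm:main}
The output $I$ is super popular, popular, defendable and weakly defendable, and no larger common independent set has any of these properties. In particular, a maximum popular common independent set of two ordered matroids can be found in polynomial time.
\end{theorem}
\begin{proof}
Since $\delta\ge0$, the first inequality says that $I$ is super popular, hence popular. The second says that $I$ is defendable, hence weakly defendable. If $|J|>|I|$, then $\delta>0$. In this case the first inequality shows that $J$ is not weakly defendable and the second that $J$ is not popular, so $J$ has none of the four properties. The running time is polynomial by Proposition~\ref{prop:kernel}.
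\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:margin}]
For $e\in S$ and $i\in\{1,2\}$, define
\[
d_i(e)=\text{the number of copies of $e$ that $K$ dominates in $M_i^*$.}
\]
These labels have the following properties for all $u\in I$ and $v\in S\setminus I$.
\begin{itemize}
\item[(a)] $d_1(u)+d_2(u)=1$ and $d_1(v)+d_2(v)\ge2$.
\item[(b)] If $I+v\in\cI_i$, then $d_i(v)=0$.
\item[(c)] If $I-u+v\in\cI_i$, then $d_i(v)\le d_i(u)+[u\succ_i v]$.
\end{itemize}
Indeed, let $u^*$ be the copy of $u$ in $K$. The other copy is parallel to $u^*$, so it cannot be added to $K$, and $u^*$ is the only element it can replace. Hence $d_i(u)=1$ if $u^*$ is of the type preferred by $\succ_i^*$, and $d_i(u)=0$ otherwise. This gives the first half of (a), and the second half holds because the kernel dominates each copy of $v$ in some matroid. In (b), either copy of $v$ can be added to $K$ in $M_i^*$, so neither is dominated. In (c), either copy of $v$ can replace $u^*$, so it is dominated only if it lies below $u^*$ in $\succ_i^*$. The copy of the same type as $u^*$ does so exactly when $u\succ_i v$, and the copy of the other type does so exactly when $d_i(u)=1$.

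\medskip
Now suppose that, for $i=1,2$, we have a pairing $N_i$ that satisfies condition (2) for $(I,J)$ in $M_i$ and whose pairs are all good, meaning that $d_i(v)\le d_i(u)+[u\succ_i v]$ for $uv\in N_i$. The labels are nonnegative, and by (b) the function $d_i$ vanishes on the elements of $J\setminus I$ not covered by $N_i$. Therefore
\[
\win_i(N_i)\ \ge\sum_{uv\in N_i}\bigl(d_i(v)-d_i(u)\bigr)\ \ge\ d_i(J\setminus I)-d_i(I\setminus J).
\]
Put $p=|I\setminus J|$ and $q=|J\setminus I|$. By (a), we obtain $\win_1(N_1)+\win_2(N_2)\ge2q-p$. As $|N_i|\le\min\{p,q\}$, it follows that
\begin{equation}\label{eq:count}\tag{$**$}
\vote_1(I,J,N_1)+\vote_2(I,J,N_2)\ \ge\ 2(2q-p)-2\min\{p,q\}+2(p-q)\ =\ \delta.
\end{equation}

By (c), all pairs of a weakly feasible pairing for $(I,J)$ are good. Thus \eqref{eq:count} applies to any two such pairings, which proves the first inequality of the lemma.

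For the second, apply Lemma~\ref{lem:bases} to $I$ and $J$ in $M_i$. All pairs in $E_A$ are good by part (i) of that lemma and (c). Theorem~\ref{thm:good} therefore gives a perfect matching $N_i\subseteq E_B$ of good pairs, and $N_i$ is feasible for $(J,I)$ by part (ii). Condition (3) for $(J,I)$ is condition (2) for $(I,J)$, so \eqref{eq:count} applies again:
\[
\vote_1(J,I)+\vote_2(J,I)\ \le\ -\vote_1(I,J,N_1)-\vote_2(I,J,N_2)\ \le\ -\delta.\qedhere
\]
\end{proof}

\section{Conclusion}

The kernel computed by the algorithm supplies its own certificate, namely the number of dominated copies of each element. One summation of these numbers shows that the output never loses a vote and beats every larger solution. Without base orderability, the pairings for $(I,J)$ and for $(J,I)$ may differ, and exchanging a worst element at each step carries the certificate from one direction to the other.

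After the labels are defined, the argument uses only that they are nonnegative integers with properties (a)--(c). It would be interesting to see whether a similar count shortens the analysis of the weighted problems studied in \cite{CKTY}.

\end{document}
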